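# Convergence rate and warm-up time of an algorithm for normal random numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fernández–Criado generator of normal random numbers rotates randomly chosen pairs of $N$ registers by the fixed angle $\pi/4$. It is known to be ergodic. We determine how fast the joint law of all the registers approaches equilibrium in the quadratic Wasserstein distance. To reach a root mean square error $\epsilon$ per register, the number of steps needed is of order $N\ln(1/\epsilon)$ from the usual initial state, and of order $N\ln(N/\epsilon)$ from the worst one. In the worst case there is a cutoff at $\frac12N\log_2N$ steps. We obtain its profile from an asymptotic formula that holds for every initial state. The proof shows that the relative entropy, integrated over all scales of resolution, decays exponentially. It extends to several sets of registers driven by the same indices.

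---

Normal random numbers can be produced cheaply by keeping a pool of them in memory and mixing it with orthogonal transformations [1,2]. The algorithm of Fernández and Criado [1] uses only rotations of two registers by $\pm\pi/4$. The main result of Ref. [1] is that the pool becomes uniformly distributed on a sphere after infinitely many steps. No rate is given there, and the length of the warm-up is inferred from simulations.

Much more is known if the angle is drawn uniformly, as in Kac's walk [3]. On the sphere that walk mixes in order $N\ln N$ steps [4]. It has a cutoff in total variation when started from a coordinate vector [5], and its energies have a cutoff in Wasserstein distance [6]. Mixing bounds are also available for orthonormal frames [7] and for the rotation group [8]. These results depend on the angle being a continuous variable.

For the angle $\pi/4$, the law after any number of steps has finite support, so its total variation distance from equilibrium is always one. Essentially this chain has been studied under the name of orthogonal repeated averaging. Moment and coordinate bounds that suffice for dimension reduction are known [9,10], but they do not give convergence of the full law. The spectral gap theorem for algebraic rotations [11] does give exponential convergence for each fixed $N$. However, the usual passage from a gap to a Wasserstein distance divides the rate by the dimension [12]. Even a gap of the best possible order, $1/N$, then leads to a time scale $N^2$.

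Here we prove that the true time scale is $N$, at every accuracy, and we find the additional delay caused by an uneven initial state. To our knowledge these are the first mixing bounds of the correct order for the full law of the fixed-angle chain. As in the proof in Ref. [1], arithmetic is taken to be exact and the indices to be truly random.

We begin with the algorithm. Let $N\ge3$ registers satisfy $\sum_i v_i^2=N$. At each step an ordered pair $i\ne j$ is drawn uniformly, independently of the past, and

$$
(v_i,v_j)\leftarrow\Big(\frac{v_i+v_j}{\sqrt2},\ \frac{v_j-v_i}{\sqrt2}\Big).\tag{1}
$$

It costs little to treat $k$ mutually orthogonal pools, $1\le k\le N-1$, all updated with the same indices. Divided by $\sqrt N$, they are the columns of an $N\times k$ matrix $X$ with $X^TX=1$. Let $\mathcal V$ be the manifold of these matrices and $\sigma$ its rotation invariant probability measure. For $k=1$, $\mathcal V$ is the unit sphere, and for $k=N-1$ it is $SO(N)$.

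For a pair $a=\{i,j\}$ with $i<j$, put $E_a=e_ie_j^T-e_je_i^T$. Rule (1) reads $X_{n+1}=gX_n$, where $g$ is uniform among the $N(N-1)$ matrices $\exp(\pm\pi E_a/4)$. For a given initial state $X_0$, we measure the error by

$$
d(n)^2=\min\ \frac1k\,\mathbb E\,|X_n-U|^2 .\tag{2}
$$

Here $|\cdot|$ is the Euclidean norm of the entries, and the minimum is over all couplings of $X_n$ with a matrix $U$ of law $\sigma$. Thus $d(n)$ is the smallest root mean square change per register that puts the whole system exactly in equilibrium. It does not increase with $n$, since later rotations can be applied to $U$ as well. Below, $c$ and $C$ are positive absolute constants, and $C$ may change from line to line.

We have three results. The first gives the rate for one pool.

**(A)** *Let $k=1$ and $m=N^{-1}\sum_iv_i(0)^4$, so that $1\le m\le N$. For all $N\ge3$ and $n\ge0$,*

$$
e^{-n/N}\le d(n)\le 10\,m^{1/4}e^{-cn/N}.\tag{3}
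$$

The second gives the distance itself. Let $b_n$ be binomial, with $n$ trials and success probability $p=2/N$, and define

$$
q(n)=\frac1N\sum_i v_i(0)^2\ \Pr\big[\,2^{b_n}\ge v_i(0)^2\,\big].\tag{4}
$$

**(B)** *Let $k=1$ and $\tau=n/N\ge2$. For all $N\ge3$ and every initial state,*

$$
\Big|\,d(n)^2-2+2\sqrt{q(n)}\,\Big|\le C\,(\ln\tau)^{1/2}\,\tau^{-1/4}.\tag{5}
$$

The third covers any number of pools.

**(C)** *Let $n_0=\lceil N\ln N\rceil$. For $1\le k\le N-1$, every initial state, and all $n\ge n_0$,*

$$
d(n)\le10\,e^{-c(n-n_0)/(Nk)}.\tag{6}
$$

The lower bound in (3) is immediate, and holds for every $k$. Averaging (1) gives $\mathbb EX_n=[1-(2-\sqrt2)/N]^nX_0$, whereas $\mathbb EU=0$. Hence $d(n)\ge[1-(2-\sqrt2)/N]^n\ge e^{-n/N}$.

The upper bounds in (A) and (C) are proved in three stages. We first blur the law of $X_n$ with the heat flow, and integrate its relative entropy over the amount of blurring. This gives a finite quantity $\Phi_n$ that controls $d(n)$. We then show that each step removes a fraction of order $1/(Nk)$ of $\Phi_n$, apart from an error due to large registers. Finally, we show that this error obeys a closed inequality of its own. The heat flow calculus we use is that of Bakry and Émery [13]. The idea of following the entropy of a discrete measure through all scales is familiar from fractal geometry [14].

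For the first stage, let $\rho=(N-2)/2$ and

$$
\nabla_af(X)=\rho^{-1/2}\,\frac{d}{d\theta}f(e^{\theta E_a}X)\Big|_{\theta=0},\qquad \Delta=\sum_a\nabla_a^2 .
$$

The Casimir operator $\Delta$ commutes with all rotations and with each $\nabla_a$. It is the Laplacian of the invariant metric on $\mathcal V$ for which $|\nabla f|^2=\sum_a(\nabla_af)^2$. For a smooth positive probability density $f=e^\varphi$, define

$$
H=\int f\varphi,\qquad I=\int f|\nabla\varphi|^2,\qquad K=\sum_{a,b}\int f\,(\nabla_b\nabla_a\varphi)^2 ,
$$

where all integrals over $\mathcal V$ are with respect to $\sigma$. Since $\Delta$ commutes with $\nabla_a$, we have $\frac12\Delta|\nabla\varphi|^2-\nabla\varphi\cdot\nabla\Delta\varphi=\sum_{a,b}(\nabla_b\nabla_a\varphi)^2$. The standard identities [13] along the heat flow $\partial_sf=\Delta f$ therefore take the form

$$
dH/ds=-I,\qquad dI/ds=-2K .\tag{7}
$$

Both $H$ and $I$ tend to zero as $s\to\infty$, because $\mathcal V$ is compact and connected.

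Each of the matrices $E_{a'}$ equals $\pm[E_a,E_b]$ for exactly $2(N-2)$ ordered pairs $(a,b)$, and all other commutators vanish. Keeping only the antisymmetric part of the second derivatives, we get

$$
\sum_{a,b}(\nabla_b\nabla_a\varphi)^2\ge\frac14\sum_{a,b}([\nabla_a,\nabla_b]\varphi)^2=|\nabla\varphi|^2 .
$$

Thus $K\ge I$. By (7), $I$ decays at least as fast as $e^{-2s}$, and $H\le I/2$.

We also need to know how much of a gradient one plane can carry. Let $P=XX^T$, which is a projector of rank $k$, and put $\ell_a=(N/k)(P_{ii}+P_{jj})$. For one pool, $\ell_a=v_i^2+v_j^2$ is the energy of the pair. Every smooth function $\psi$ on $\mathcal V$ satisfies

$$
(\nabla_a\psi)^2\le\frac kN\,\ell_a\,|\nabla\psi|^2 .\tag{8}
$$

To see this, fix $X$ and let $A=E_aP+PE_a(1-P)$. This matrix is antisymmetric, and $AX=E_aX$. If we write $A=\sum_b\alpha_bE_b$, then $\nabla_a\psi=\sum_b\alpha_b\nabla_b\psi$ at $X$. The two terms of $A$ are orthogonal, and each has squared norm at most $|E_aP|^2=P_{ii}+P_{jj}$. Hence $\sum_b\alpha_b^2=|A|^2/2\le P_{ii}+P_{jj}$, and (8) follows from the Cauchy–Schwarz inequality.

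Apply (8) to $\psi=\nabla_a\varphi$, and note that $\sum_a(k/N)\ell_a=(N-1)k$. Cauchy–Schwarz now gives $I^2=(\int f\Delta\varphi)^2\le NkK$. By (7), the heat flow started from any probability measure satisfies $I(s)\le Nk/(2s)$. Consequently,

$$
I(s)\le e^{-s}I(s/2)\le Nk\,e^{-s}/s .
$$

Let $f_{n,s}$ be the density obtained by running the heat flow for a time $s>0$ from the law of $X_n$. It is smooth and positive. Define $\Phi_n$ by the first equality in

$$
\Phi_n=\int_0^\infty H(f_{n,s})\,ds=\int_0^\infty s\,I(f_{n,s})\,ds=\int_0^\infty s^2K(f_{n,s})\,ds\le Nk .\tag{9}
$$

The other two equalities follow from $H(s)=\int_s^\infty I$ and $I(s)=2\int_s^\infty K$ by changing the order of integration. The inequality follows from the bound on $I(s)$.

To relate $\Phi_n$ to $d(n)$ we use the Otto–Villani theorem [15]. On a compact manifold, if $H\le I/2$ for all densities, then the squared quadratic Wasserstein distance between $f\sigma$ and $\sigma$, in the Riemannian metric, is at most $2H(f)$. In our case, squared Euclidean distances are at most $2/\rho\le12/N$ times squared Riemannian ones, since $|AX|\le|A|$. Also $H(f_{n,s})\le\Phi_n/s$, since $H$ decreases with $s$. In the normalization of (2), the distance from $f_{n,s}\sigma$ to $\sigma$ is therefore at most $[24\Phi_n/(Nks)]^{1/2}$.

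Furthermore, $\Delta X=-(N-1)X/\rho$. The heat flow thus moves a point by a mean square distance $2k(1-e^{-(N-1)s/\rho})\le8ks$. The triangle inequality, with $s=[3\Phi_n/(Nk)]^{1/2}$, gives

$$
d(n)\le\sqrt{8s}+\sqrt{\frac{24\,\Phi_n}{Nks}}\le8\Big(\frac{\Phi_n}{Nk}\Big)^{1/4}.\tag{10}
$$

In the second stage we bound from below the entropy lost in one step. Write $f_g(X)=f(g^{-1}X)$ and $Tf=\langle f_g\rangle$, where the brackets denote the average over the $N(N-1)$ rotations. Since $T$ commutes with the heat flow, $f_{n+1,s}=Tf_{n,s}$. Let $h=\sqrt f$, and let $\|\cdot\|$ be the norm of $L^2(\sigma)$. Relative entropy dominates squared Hellinger distance, so

$$
H(f)-H(Tf)=\Big\langle\int f_g\ln\frac{f_g}{Tf}\Big\rangle\ge\big\langle\|h_g-\sqrt{Tf}\|^2\big\rangle\ge\|h\|^2-\|Th\|^2 .\tag{11}
$$

The last step holds because $\langle\|h_g-\psi\|^2\rangle$ is least for $\psi=Th$.

The spectral gap theorem is needed only in three dimensions. It states that if a probability measure on $SO(3)$ is carried by matrices with algebraic entries that generate a dense subgroup, then its averaging operator has spectral radius less than one on the functions of mean zero in $L^2(SO(3))$ [11].

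The six rotations by $\pm\pi/4$ about the coordinate axes have algebraic entries, and they generate a dense subgroup [1]. (No finite rotation group has two eightfold axes, so the closure has a nonzero Lie algebra. That algebra is invariant under the rotations of the cube, and is therefore all of $\mathfrak{so}(3)$.) Their averaging operator is self-adjoint, so its norm on functions of mean zero is $\sqrt{1-\gamma}$ for an absolute constant $\gamma\in(0,1]$. By the Peter–Weyl theorem, the same bound holds in every unitary representation of $SO(3)$ without invariant vectors.

For a triple $t$ of registers, let $T_t$ be the average over its six rotations. Let $\Pi_t$ be the orthogonal projector onto the functions invariant under all rotations of that triple, and define $\Pi_a$ likewise for a pair. If $a\subset t$, then

$$
\|h\|^2-\|T_th\|^2\ge\gamma\|h-\Pi_th\|^2\ge\gamma\|h-\Pi_ah\|^2 .
$$

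(Similar local comparisons are used for spectral gaps in Refs. [16].) Since $T$ is the average of the $T_t$, convexity of the squared norm and (11) give

$$
H(f)-H(Tf)\ge\frac{2\gamma}{N^2}\sum_a\|h-\Pi_ah\|^2 .\tag{12}
$$

We now interpolate along the circles $\theta\mapsto e^{\theta E_a}X$. Let $\chi_a$ be the indicator of $\ell_a\le48$. It is constant on these circles, so we may integrate $\nabla_a$ by parts with the weight $\chi_a$. Denote $\nabla_a$ by a prime. From $h''=h(\varphi''/2+\varphi'^2/4)$ and $3\int\chi_af\varphi'^2\varphi''=-\int\chi_af\varphi'^4$, we obtain

$$
\int\chi_ah''^2=\frac14\int\chi_af\varphi''^2-\frac1{48}\int\chi_af\varphi'^4 ,
$$

an identity known from fourth order diffusion equations [17]. Since $(\Pi_ah)'=0$, it follows that

$$
\int\chi_a\frac{f'^2}{f}=-4\int\chi_a(h-\Pi_ah)\,h''\le2\,\|h-\Pi_ah\|\Big(\int\chi_af\varphi''^2\Big)^{1/2}.\tag{13}
$$

By (8), $\sum_a\int\chi_af(\nabla_a^2\varphi)^2\le48kK/N$. The pairs left out by $\chi_a$ are controlled by

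$$
J(f)=\sum_a\int\ell_a\,\frac{(\nabla_af)^2}{f},
$$

because $\chi_a\ge1-\ell_a/48$. Summing (13) over $a$, and using Cauchy–Schwarz and (12), we find

$$
I-\frac J{48}\le\Big(\Lambda\,[H(f)-H(Tf)]\,K\Big)^{1/2},\qquad\Lambda=\frac{96Nk}{\gamma}.
$$

Put $f=f_{n,s}$ and multiply by $s$. The right side is then at most $\frac12\Lambda[H(f)-H(Tf)]+\frac12s^2K$. Integrating over $s$, and using all three expressions for $\Phi_n$ in (9), we arrive at

$$
\Lambda(\Phi_n-\Phi_{n+1})\ge\Phi_n-\frac{\Psi_n}{24},\qquad \Psi_n=\int_0^\infty s\,J(f_{n,s})\,ds .\tag{14}
$$

The error term is finite, since $\ell_a\le2N$ gives $\Psi_n\le2N\Phi_n$.

The third stage deals with $\Psi_n$. Large rows of $X$ are also the obstacle in the coupling argument of Ref. [7], where they are bounded with high probability. We use an exact identity instead. It is a bilinear version of the fourth moment relation of the Kac model [18].

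For symmetric matrices $P$ and $B$, let $S(P,B)=\sum_iP_{ii}B_{ii}$. Conjugating both matrices by a rotation of $\pm\pi/4$ in the plane $ij$ replaces $P_{ii}B_{ii}+P_{jj}B_{jj}$ by

$$
\tfrac12(P_{ii}+P_{jj})(B_{ii}+B_{jj})+2P_{ij}B_{ij}.
$$

The sum of the changes over $i<j$ is

$$
-\tfrac12(N-1)S+\tfrac12(\operatorname{tr}P\operatorname{tr}B-S)+(\operatorname{tr}PB-S).
$$

Therefore

$$
\big\langle S(gPg^T,gBg^T)\big\rangle=(1-\eta)\,S(P,B)+\frac{\operatorname{tr}P\operatorname{tr}B+2\operatorname{tr}PB}{N(N-1)},\qquad\eta=\frac{N+2}{N(N-1)} .\tag{15}
$$

Note that $1/(N-1)\le\eta<1$.

Take $P=XX^T$ and $B=WW^T$, where $W=\sum_a(\nabla_af)E_a$. Then $\operatorname{tr}B=2|\nabla f|^2$ and $J(f)=(N/k)\int S(P,B)/f$. By the chain rule, the matrix $W$ of $f_g$ at $gX$ is $gWg^T$, where $W$ is that of $f$ at $X$. It follows that

$$
J(f_g)=\frac Nk\int\frac{S(gPg^T,gBg^T)}{f}.
$$

The functional $J$ is convex, so $J(Tf)\le\langle J(f_g)\rangle$. Since $\operatorname{tr}P=k$ and $\operatorname{tr}PB\le\operatorname{tr}B$, the numerator in (15) is at most $6k|\nabla f|^2$. Thus $J(Tf)\le(1-\eta)J(f)+6\eta I(f)$, and integration against $s\,ds$ gives

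$$
\Psi_{n+1}\le(1-\eta)\Psi_n+6\eta\,\Phi_n .\tag{16}
$$

We can now combine the stages. Let $F_n=\Lambda\Phi_n+\Psi_n/(12\eta)$. By (14), (16) and $1/\eta\le\Lambda$,

$$
F_n-F_{n+1}\ge\frac12\Big(\Phi_n+\frac{\Psi_n}{12}\Big)\ge\frac{F_n}{2\Lambda}.
$$

Hence, for $n\ge n'$,

$$
\Phi_n\le\Big(\Phi_{n'}+\frac{\Psi_{n'}}{12}\Big)\,e^{-(n-n')/(2\Lambda)} .\tag{17}
$$

From (9) and (16) we have $\Psi_{n_0}\le2N^2k\,e^{-n_0/N}+6Nk\le8Nk$. For $n'=n_0$ the prefactor in (17) is thus at most $2Nk$. Inequality (10) then yields (C), with $c=\gamma/768$.

For (A) we need a better bound on $\Psi_0$. Let $k=1$ and $x=X_0$. Write a point of the sphere as $y=x\cos\theta+u\sin\theta$, where $u$ is a unit vector orthogonal to $x$. Under $\sigma$, the vector $u$ is uniform and independent of $\theta$. The density $f_{0,s}$ depends on $\theta$ alone. Its matrix $W$ therefore has the form $w(\theta)(xu^T-ux^T)$, so that $|\nabla f|^2=w^2$ and $B_{ii}=w^2(x_i^2+u_i^2)$. Since $y_i^2\le x_i^2+u_i^2$,

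$$
N\,S(yy^T,B)\le2w^2\Big(m+N\sum_iu_i^4\Big).
$$

The mean of $u_i^4$ is $3(1-x_i^2)^2/(N^2-1)$, so that of $N\sum_iu_i^4$ is at most $3$. It follows that $J\le(2m+6)I\le8mI$ for $f_{0,s}$, and that $\Psi_0\le8mN$. For $n'=0$ the prefactor in (17) is at most $2mN$, and (10) completes the proof of (A).

We turn to three practical questions: (i) the precise length of the warm-up; (ii) the law of the registers when they are read with finite precision; (iii) the cost of running several pools.

The first question is answered by (B), which we now prove. A very large register shares its energy almost equally with its partner. After $b$ collisions, the energy that started in register $i$ is therefore in pieces of size about $2^{-b}v_i(0)^2$, until the pieces are of order one. This is the fragmentation mechanism found for repeated averages in Ref. [19] and extended in Ref. [6]. What (A) adds is that the fragmented part quickly becomes uniform in direction.

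The case $\tau>N$ is easy. There (A) gives $d(n)^2\le100\sqrt\tau\,e^{-2c\tau}$, and Chebyshev's inequality gives $1-q(n)\le\Pr[b_n<\tau]\le2/\tau$. These imply (5). We assume from now on that $2\le\tau\le N$. We shall use the standard binomial bound

$$
\max_j\Pr[b_t=j]\le C\,(1+t/N)^{-1/2}.\tag{18}
$$

Attach a tag to a register $i_0$, chosen with probability $v_i(0)^2/N$. Whenever the tagged register collides, place the tag on one of the two registers involved, with probabilities proportional to their new energies. Collisions conserve the energy of the pair. By induction, given all the rotations, the position $i_t$ of the tag has the law $v_i(t)^2/N$.

At each step the tag is hit with probability $p$, whatever the past. The number of hits up to time $t$ is thus binomial and independent of $i_0$, and we denote it by $b_t$. Put

$$
z_t=2^{-b_t/2}|v_{i_0}(0)|,\qquad \xi_t=\big|\,|v_{i_t}(t)|-z_t\,\big| .
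$$

Then $q(n)=\Pr[z_n\le1]$ and $\xi_0=0$. A hit with partner $j$ gives $\xi_{t+1}\le(\xi_t+|v_j(t)|)/\sqrt2$, and otherwise $\xi_{t+1}=\xi_t$. The partner is uniform among the other $N-1$ registers, so the conditional mean of $|v_j(t)|$ is at most $\sqrt{3/2}$. Since $(3+\sqrt{3/2})/\sqrt2<3$, induction gives $\mathbb E\xi_t\le3$ for all $t$.

Call a register *light* at time $n$ if $|v_i(n)|\le n/N$. Let $\mathcal E_n$ be the fraction of the energy held by light registers. Given the rotations, $\mathcal E_n$ is the probability that the tagged register is light. Let $Q$ be the probability of $z_n\le1$ given the rotations, so that $\mathbb EQ=q(n)$.

These two events can differ only if $\xi_n>\tau-1$ or $1<z_n\le2\tau$. Given $i_0$, the latter condition confines $b_n$ to an interval of length $2\log_2(2\tau)$. Markov's inequality and (18) yield

$$
\mathbb E|\mathcal E_n-Q|\le C\,\tau^{-1/2}\ln\tau .\tag{19}
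$$

To bound the variance of $Q$, introduce a second tag, independent of the first given the rotations, and mark its variables with a tilde. Let $M_t$ be the probability of $z_n\le1$ given the history of the registers and of both tags up to time $t$. This martingale has increments

$$
M_{t+1}-M_t=(b_{t+1}-b_t-p)\,D_t .
$$

Here $D_t\ge0$ is determined by $i_0$ and $b_t$, and is a point probability of a binomial variable with $n-t-1$ trials. The initial values $M_0$ and $\tilde M_0$ are independent, and $\operatorname{Var}Q=\operatorname{Cov}(M_n,\tilde M_n)$.

Both tags are hit at once with probability $p$ if $i_t=\tilde\imath_t$, and with probability $2/[N(N-1)]\le p^2$ otherwise. In the second case the increments are not positively correlated. Summing the covariances of the increments and using (18), we obtain

$$
\operatorname{Var}Q\le\frac CN\sum_{t=0}^{n-1}\frac{\Pr[i_t=\tilde\imath_t]}{1+(n-t-1)/N}.
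$$

Identity (15), with $P=B=X_tX_t^T$, shows that

$$
\Pr[i_t=\tilde\imath_t]=N^{-2}\,\mathbb E\sum_iv_i(t)^4\le e^{-t/N}+3/N .
$$

The first term contributes at most $C/\tau$ to the variance, as one sees by splitting the sum at $t=n/2$. The second contributes at most $C(\ln\tau)/N\le C(\ln\tau)/\tau$. Together with (19), this gives $\mathbb E|\mathcal E_n-q(n)|\le C\tau^{-1/2}\ln\tau$. Therefore

$$
\mathbb E\,\big|\sqrt{\mathcal E_n}-\sqrt{q(n)}\,\big|\le C\,(\ln\tau)^{1/2}\tau^{-1/4}.\tag{20}
$$

Since $d(n)^2=2-2\max\mathbb E(X_n\cdot U)$, it remains to estimate the largest possible correlation. At most $N/\tau^2$ registers are not light. Applying Cauchy–Schwarz once to the light registers and twice to the others, we have in any coupling

$$
X_n\cdot U\le\sqrt{\mathcal E_n}+\Big(\frac N{\tau^2}\sum_iU_i^4\Big)^{1/4}.
$$

As $\mathbb E\sum_iU_i^4=3/(N+2)$, the mean of the last term is at most $C\tau^{-1/2}$. With (20), this proves the lower bound on $d(n)^2$ in (5).

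For the upper bound, let $r=\lceil2c^{-1}N\ln\tau\rceil$ and $n'=n-r$. We may assume that $\tau\ge4$ and $n'\ge n/2$, because for bounded $\tau$ the bound (5) holds with a large enough $C$. Condition on the first $n'$ steps, and let $R$ be the product of the last $r$ rotations.

Suppose first that $\mathcal E_{n'}\ge1/\tau$. Let $Y$ be the light part of $X_{n'}$, rescaled to unit length. Then $N\sum_iY_i^4\le\tau^2/\mathcal E_{n'}\le\tau^3$. By (A), we can couple $R$ with a uniform $U$ so that

$$
\mathbb E|RY-U|\le10\,\tau^{3/4}e^{-cr/N}\le10/\tau .
$$

Rotations preserve scalar products, so $X_n\cdot RY=X_{n'}\cdot Y=\sqrt{\mathcal E_{n'}}$. The conditional mean of $X_n\cdot U$ is thus at least $\sqrt{\mathcal E_{n'}}-10/\tau$.

If instead $\mathcal E_{n'}<1/\tau$, we take $U$ independent of $R$. The conditional mean is then zero, which exceeds $\sqrt{\mathcal E_{n'}}-\tau^{-1/2}$. In both cases $U$ is conditionally uniform, so we have built a coupling with

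$$
\mathbb E(X_n\cdot U)\ge\mathbb E\sqrt{\mathcal E_{n'}}-C\tau^{-1/2}.
$$

Finally, $q(t+1)-q(t)$ is $p$ times an average of point probabilities of $b_t$. By (18), $0\le q(n)-q(n')\le C\tau^{-1/2}\ln\tau$. Applying (20) at time $n'$ completes the proof of (B).

Results (A) and (B) give a complete criterion for the warm-up. Along any sequence of sizes, initial states and times, $d(n)\to0$ if and only if $n/N\to\infty$ and $q(n)\to1$.

The function $q$ is smallest when one register holds all the energy, and it then equals $\Pr[b_n\ge\log_2N]$. Fix a real number $\omega$, and let $\mathcal N$ be the standard normal distribution function. The central limit theorem and (5) give

$$
\lim_{N\to\infty}\ \max_{X_0}\ d\Big(\Big\lfloor\frac N2\big(\log_2N+\omega\sqrt{\log_2N}\big)\Big\rfloor\Big)=\Big[\,2-2\sqrt{\mathcal N(\omega)}\,\Big]^{1/2}.\tag{21}
$$

The worst-case distance thus falls from $\sqrt2$ to $0$ around $\frac12N\log_2N$ steps, within a window of order $N\sqrt{\ln N}$. The location and window agree with those for repeated averages [19]. By (3) and (21), the worst-case time to reach $d\le\epsilon$ is of order $N\ln(N/\epsilon)$, uniformly in $N\ge3$ and $0<\epsilon\le1/2$.

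The number of collisions per register, $2n/N$, was expected in Ref. [1] to grow logarithmically with $N$. Equation (21) confirms this for the worst initial state and supplies the constant. For the usual choice $v_i(0)=1$, however, $m=1$. Then order $\ln(1/\epsilon)$ collisions per register are necessary and sufficient for $d\le\epsilon$, however large $N$ is.

For the second question, suppose that each register is read by rounding it down to a multiple of $2^{-\beta}$, with $\beta\ge0$. Couple $v(n)$ optimally with $\sqrt NU$, and let $\delta>0$. The two rounded vectors agree unless $|v(n)-\sqrt NU|>\delta$ or some $\sqrt NU_i$ is within $\delta$ of the grid.

The first event has probability at most $Nd(n)^2/\delta^2$. The density of $\sqrt NU_i$, proportional to $(1-v^2/N)^{(N-3)/2}$, is unimodal and less than $1/2$. The second event therefore has probability at most $2N\delta(2^\beta+\frac12)\le3N\delta2^\beta$. Choosing $\delta^3=2^{-\beta}d(n)^2$, we find that the total variation distance between the two rounded vectors is at most

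$$
4N\,\big[\,2^\beta d(n)\,\big]^{2/3}.\tag{22}
$$

By (A), this is below $\epsilon$ after $CN[\beta+\ln(N/\epsilon)]$ steps, from any initial state. No test applied to all $N$ rounded registers can then tell them from equilibrium with an advantage larger than $\epsilon$.

Diaconis and Freedman [20] proved that any $r\le N-4$ coordinates of $\sqrt NU$ are within total variation distance $2(r+3)/(N-r-3)$ of independent standard normal variables. After this warm-up, any $r$ given registers, once rounded, are thus within $\epsilon+2(r+3)/(N-r-3)$ of rounded independent normal numbers. These statements concern the pool at one time. They do not assert that an output stream much longer than $N$ is independent.

As for the third question, (C) shows that $k$ pools reach $d\le\epsilon$ jointly in $O(N\ln N+Nk\ln(1/\epsilon))$ steps. For $\epsilon\le1/30$ this is optimal to within a factor of order $\ln N$.

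Indeed, suppose that $d(n)\le\epsilon$. We already know that $n\ge N\ln(1/\epsilon)$. By Markov's inequality, with probability at least $3/4$, some $\lceil k/2\rceil$ columns of $U$ are each within $\sqrt8\,\epsilon$ of the corresponding column of $X_n$. Given $j-1$ other columns, a column of $U$ is uniform on a unit sphere of dimension $N-j$, and a ball of radius $\delta$ covers a fraction at most $(2\delta)^{N-j}$ of that sphere. For $j\le\lceil k/2\rceil$ we have $N-j\ge N/2$. Since $X_n$ takes at most $N^{2n}$ values,

$$
\frac34\le N^{2n}\,2^k\,(2\sqrt8\,\epsilon)^{Nk/4}\le N^{2n}(15\epsilon)^{Nk/4}.
$$

Hence $n+1\ge Nk\ln[1/(15\epsilon)]/(8\ln N)$, which proves the claim. We do not know whether the remaining logarithm can be removed when $k$ is large.

The proof of (C) also applies to Kac's walk with uniform angles. There $T$ is the average of the $\Pi_a$, so (12) holds with $\gamma=1$. For rotations by $\pm\theta$, the mean change of $S$ is $\sin^22\theta$ times its value for $\pi/4$, so (16) holds with $\eta/2$ in place of $\eta$. Bound (6) follows with $2n_0$ in place of $n_0$. The unnormalized distance $\sqrt k\,d(n)$ is therefore below $\epsilon$ after $O(N\ln N+Nk\ln(k/\epsilon))$ steps. For comparison, Ref. [7] gives $O(N(k+\ln N)\ln(N/\epsilon))$ steps for that walk, in the geodesic distance.

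To sum up, rotations by the single angle $\pi/4$ bring the joint law of $N$ registers to equilibrium at an exponential rate of order $1/N$ per step, which is the best possible order. The initial state enters, to leading order, only through the function $q(n)$ of Eq. (4). In the worst case the warm-up takes $\log_2N$ collisions per register, with the profile (21). The constant $c$ depends on one spectral gap in $SO(3)$, which we have not evaluated. The location and shape of the cutoff do not depend on it.

---

[1] J. F. Fernández and C. Criado, Phys. Rev. E **60**, 3361 (1999); arXiv:cond-mat/9901202.

[2] C. S. Wallace, ACM Trans. Math. Software **22**, 119 (1996); R. P. Brent, arXiv:1005.2314.

[3] M. Kac, in *Proceedings of the Third Berkeley Symposium on Mathematical Statistics and Probability*, Vol. 3 (1956), p. 171.

[4] N. S. Pillai and A. Smith, Ann. Appl. Probab. **27**, 631 (2017).

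[5] V. Jain and C. Mizgerd, arXiv:2607.13401.

[6] P. Caputo, M. Quattropani, and F. Sau, arXiv:2506.12816.

[7] N. S. Pillai, A. Smith, and V. Vaikuntanathan, arXiv:2608.17374.

[8] R. I. Oliveira, Ann. Appl. Probab. **19**, 1200 (2009); N. S. Pillai and A. Smith, arXiv:2604.23828; T. Liu, arXiv:2608.29403; Y. Jiang, arXiv:2609.08018.

[9] V. Jain, N. S. Pillai, A. Sah, M. Sawhney, and A. Smith, Ann. Appl. Probab. **32**, 4038 (2022); arXiv:2003.10069.

[10] R. Chiclana, arXiv:2608.18557.

[11] J. Bourgain and A. Gamburd, Invent. Math. **171**, 83 (2008). The form used here is Theorem 1.2 of Y. Benoist and N. de Saxcé, Invent. Math. **205**, 337 (2016); arXiv:1405.1808.

[12] B. Borda, arXiv:2005.04925.

[13] D. Bakry, I. Gentil, and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators* (Springer, 2014), Chap. 5.

[14] M. Hochman, Ann. of Math. **180**, 773 (2014).

[15] F. Otto and C. Villani, J. Funct. Anal. **173**, 361 (2000), Theorem 1.

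[16] P. Caputo, ALEA **4**, 205 (2008); F. G. S. L. Brandão, A. W. Harrow, and M. Horodecki, Commun. Math. Phys. **346**, 397 (2016).

[17] See, for example, A. Jüngel and D. Matthes, SIAM J. Math. Anal. **39**, 1996 (2008).

[18] E. A. Carlen, M. C. Carvalho, and M. Loss, Acta Math. **191**, 1 (2003).

[19] S. Chatterjee, P. Diaconis, A. Sly, and L. Zhang, Ann. Probab. **50**, 1 (2022); arXiv:1911.02756.

[20] P. Diaconis and D. Freedman, Ann. Inst. H. Poincaré Probab. Statist. **23**, 397 (1987).
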